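\documentclass[a4paper,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{conjecture}{Conjecture}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{observation}{Observation}
\newtheorem{problem}{Problem}
\newtheorem{question}{Question}

\newcommand{\F}{\mathcal{F}}
\newcommand{\Fc}{\overline{\mathcal{F}}}
\newcommand{\GF}{\mathbb{F}_2}
\newcommand{\cone}{\operatorname{cone}}
\newcommand{\abs}[1]{\left\lvert#1\right\rvert}

\let\leq\leqslant
\let\geq\geqslant

\title{The Smallest Fibres of the Boolean Lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  A fibre of the Boolean lattice $B_n$ is a family of subsets of $\{1,\dots,n\}$ that meets every
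  maximal antichain. Confirming a conjecture of Lonc and Rival from 1987, we prove that the minimum
  size of a fibre is $2^{\lfloor n/2\rfloor}+2^{\lceil n/2\rceil}-1$. We also show that a fibre of
  this size consists of all sets comparable with one set from a middle level. The main ingredient
  is a construction of maximal antichains from linear maps over the field with two elements.
  Moreover, we find a gap of order $2^{n/2}$ at the lower end of the spectrum of sizes of minimal
  fibres, and for even $n\geq 4$ we prove that the second smallest size is $5\cdot 2^{n/2-1}-1$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $B_n$ denote the lattice of subsets of $[n]=\{1,\dots,n\}$. Two sets are \emph{comparable} if
one of them contains the other, and an \emph{antichain} is a family of pairwise incomparable sets.
An antichain is \emph{maximal} if every subset of $[n]$ is comparable with one of its members. A
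\emph{fibre} is a family $\F\subseteq B_n$ which has a member in common with every maximal
antichain. Since $\{\emptyset\}$ and $\{[n]\}$ are maximal antichains, every fibre contains
$\emptyset$ and $[n]$.

\begin{question}\label{q:min}
  What is the minimum size of a fibre of $B_n$, and which fibres attain it?
\end{question}

The definition of maximality provides examples at once. For every $T\subseteq[n]$, the family
\[\cone(T)=\{X\subseteq[n]\,:\,X\subseteq T\text{ or }X\supseteq T\}\]
is a fibre, and it has $2^{\abs T}+2^{n-\abs T}-1$ members. This number is smallest for
$\abs T\in\{\lfloor n/2\rfloor,\lceil n/2\rceil\}$. In that case we speak of a \emph{middle cone},
and its size is
\[f(n)=2^{\lfloor n/2\rfloor}+2^{\lceil n/2\rceil}-1.\]

\begin{conjecture}[Lonc and Rival~\cite{LR}]\label{conj:LR}
  Every fibre of $B_n$ has at least $f(n)$ members.
\end{conjecture}

We prove this conjecture and answer Question~\ref{q:min} for every $n$. Call a fibre \emph{minimal}
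if no proper subfamily is a fibre. The sizes of the minimal fibres form a spectrum which starts at
$f(n)$, and one can ask how it continues.

\begin{question}\label{q:second}
  What is the second smallest size $g(n)$ of a minimal fibre of $B_n$?
\end{question}

To show that a fibre is large, one needs a rich supply of maximal antichains whose members are under
control. Griggs, Kalinowski, Leck, Roberts and
Schmitz~\cite{GKLRS} produce such a supply in their determination of the sizes of maximal
antichains. They prescribe the part of the antichain that lies on one level, and complete it by all
sets on an adjacent level that are still admissible. The prescribed part is encoded by a graph, from
which the effect of the completion can be read off. Our construction also consists of prescribing and
completing. Here the antichain is not confined to two levels, and the prescribed part is
encoded by a linear map over $\GF$. The sets added in the completion then lie in a single coset of
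a subspace, and we can choose this coset freely. For Question~\ref{q:second} we follow~\cite{GKLRS}
by deriving a gap in the spectrum from a structure theorem for almost extremal families.

\subsection*{Related work}
Duffus, Sands and Winkler~\cite{DSW} proved that every fibre of $B_n$ contains a maximal chain and
has $\Omega(1.25^n)$ members. They also found minimal fibres of size $2^{n-1}+2$ for $n\geq 4$, so a
minimal fibre need not be a cone. The best previous lower bound known to us is $\Omega(2^{n/3})$,
due to {\L}uczak. We refer to Duffus and Sands~\cite{DS} for this bound and for a study of the
problem in finite distributive lattices. Conjecture~\ref{conj:LR} asks for the order of magnitude
$2^{n/2}$.

Two of our tools are classical in other contexts. Lemma~\ref{lem:coset} is essentially the
description of the blocker of a binary clutter, which goes back to Lehman~\cite{Lehman}, see also
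Seymour~\cite{Seymour}. Lemma~\ref{lem:BB} is the binary case of the bound of Bose and
Burton~\cite{BB} for blocking sets in projective spaces. In addition, the parameter $\rho$ in
Definition~\ref{def:rho} is a variant of the critical exponent of Crapo and Rota~\cite{CR}. We
include proofs of everything we use.

\subsection*{Main Results}

\begin{theorem}\label{thm:main}
  Let $n$ be a positive integer, and let $\F$ be a fibre of $B_n$.
  \begin{enumerate}[(i)]
  \item $\abs\F\geq 2^{\lfloor n/2\rfloor}+2^{\lceil n/2\rceil}-1$.
  \item Equality holds if and only if $\F$ is a middle cone.
  \end{enumerate}
\end{theorem}

Part (i) comes from a more precise statement: every fibre has at least as many small members and at
least as many large members as some cone. We write $\F_{\leq k}$ and $\F_{\geq k}$ for the families
of members of $\F$ with at most $k$ and at least $k$ elements, respectively.

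\begin{theorem}\label{thm:split}
  For every fibre $\F$ of $B_n$ there is an integer $r\in\{0,\dots,n\}$ such that
  \begin{equation}\label{eq:split}
    \abs{\F_{\leq r-1}}\geq 2^r-1\qquad\text{and}\qquad\abs{\F_{\geq r}}\geq 2^{n-r}.
  \end{equation}
  One can take for $r$ the number $\rho(\F)$ from Definition~\ref{def:rho}.
\end{theorem}

The third theorem answers Question~\ref{q:second} for even $n$. For odd $n$ it determines the length
of the first gap only up to a constant factor.

\begin{theorem}\label{thm:gap}\hfill
  \begin{enumerate}[(i)]
  \item If $n=2m\geq 4$, then every fibre with fewer than $f(n)+2^{m-1}$ members contains a middle
    cone, and $g(n)=f(n)+2^{m-1}=5\cdot 2^{m-1}-1$.
  \item If $n=2m+1$ is sufficiently large, then every fibre with fewer than $f(n)+2^{m-3}$ members
    contains a middle cone, and $f(n)+2^{m-3}\leq g(n)\leq f(n)+3\cdot 2^{m-1}$.
  \end{enumerate}
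\end{theorem}

\begin{example}
  The smallest fibres of $B_{20}$ are the cones of the $10$-sets, and they have $2047$ members. No
  minimal fibre has its size in $[2048,2558]$, and the cone of a $9$-set is a minimal fibre of size
  $2559$.
\end{example}

\subsection*{Outline of the paper}
\begin{enumerate}
\item In Section~\ref{sec:construction} we construct the maximal antichains and use them to find
  many large sets in a fibre (Lemma~\ref{lem:large}).
\item Section~\ref{sec:minimum} supplies the matching count of small sets (Lemma~\ref{lem:small}).
  This gives Theorem~\ref{thm:split} and Theorem~\ref{thm:main}(i).
\item In Section~\ref{sec:stability} we study fibres whose size is close to $f(n)$, and prove
  Theorem~\ref{thm:main}(ii) and Theorem~\ref{thm:gap}. Some open problems are collected in
  Section~\ref{sec:open}.
\end{enumerate}

\section{Maximal antichains from linear maps}\label{sec:construction}

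We identify subsets of $[n]$ with their characteristic vectors in $\GF^n$. Thus $X+Y$ is the
symmetric difference of $X$ and $Y$, the scalar product $X\cdot Y$ is the parity of $\abs{X\cap Y}$,
and the power set $2^X$ is a subspace. We put $\overline X=[n]\setminus X$, so that
$(2^X)^\perp=2^{\overline X}$.

\begin{definition}
  For an integer $r\geq 0$, an \emph{$r$-labeling} is a linear map $\pi:\GF^n\to\GF^r$. It is given
  by the \emph{labels} $\pi(e):=\pi(\{e\})$ of the elements $e\in[n]$, via
  $\pi(X)=\sum_{e\in X}\pi(e)$. A \emph{cycle} of $\pi$ is a set in its kernel, and a \emph{circuit}
  is an inclusion-minimal nonempty cycle. A set is \emph{spanning} if the labels of its elements
  span $\GF^r$.
\end{definition}

A circuit of an $r$-labeling has at most $r+1$ elements, and a spanning set has at least $r$
elements. Removing a circuit from a cycle which contains it leaves a cycle, so every cycle is a
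disjoint union of circuits.

\begin{definition}\label{def:rho}
  A labeling \emph{avoids} a family $\F\subseteq B_n$ if none of its circuits belongs to $\F$. We
  let $\rho(\F)$ be the smallest $r$ such that some $r$-labeling avoids $\F$.
\end{definition}

\begin{observation}\label{obs:rho}
  The identity map has no circuits, hence $\rho(\F)\leq n$. A $\rho(\F)$-labeling which avoids $\F$
  is surjective, as otherwise we could replace its target space by its image. If $2^T\subseteq\F$,
  then $\rho(\F)\geq\abs T$, because for $r<\abs T$ every $r$-labeling has a circuit inside $T$.
\end{observation}

The goal of this section is the following lemma.

\begin{lemma}\label{lem:large}
  Let $\F$ be a fibre, and let $\pi$ be a surjective $r$-labeling which avoids $\F$. Then at least
  $2^{n-r}$ members of $\F$ are spanning.
\end{lemma}

We will exhibit $2^{n-r}$ maximal antichains, each consisting of circuits and spanning sets, such
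that any two of them have only circuits in common. First we describe the completion step. For an
antichain $\mathcal C$, let $\mathcal M(\mathcal C)$ be the family of sets which are maximal subject
to containing no member of $\mathcal C$.

\begin{lemma}\label{lem:completion}
  For every antichain $\mathcal C$, the family
  \[\mathcal A(\mathcal C)=\mathcal C\cup\{M\in\mathcal M(\mathcal C)\,:\,M\text{ is not contained
      in a member of }\mathcal C\}\]
  is a maximal antichain.
\end{lemma}
\begin{proof}
  Both parts of the union are antichains, and by construction no member of the second part is
  comparable with a member of the first. For the maximality, let $X\subseteq[n]$. If $X$ contains no
  member of $\mathcal C$, then $X\subseteq M$ for some $M\in\mathcal M(\mathcal C)$. Either
  $M\in\mathcal A(\mathcal C)$, or $M$ is contained in a member of $\mathcal C$. In all cases $X$ is
  comparable with a member of $\mathcal A(\mathcal C)$.
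\end{proof}

Next we choose the prescribed part $\mathcal C$.

\begin{lemma}\label{lem:coset}
  Let $\pi$ be a surjective $r$-labeling with kernel $Z$, let $Y\subseteq[n]$, and let
  $\mathcal C_Y$ be the antichain of circuits $C$ with $C\cdot Y=1$. Then every
  $M\in\mathcal M(\mathcal C_Y)$ is spanning and satisfies $\overline M\in Y+Z^\perp$.
\end{lemma}
\begin{proof}
  Call a set \emph{balanced} if every cycle contained in it is orthogonal to $Y$. Since cycles are
  disjoint unions of circuits, a set is balanced if and only if it contains no member of
  $\mathcal C_Y$. So $M$ is a maximal balanced set. In particular,
  \[Y\in\left(Z\cap 2^M\right)^\perp=Z^\perp+2^{\overline M},\]
  and there exists $Y'\in Y+Z^\perp$ with $Y'\subseteq\overline M$. Every cycle
  $C\subseteq\overline{Y'}$ satisfies $C\cdot Y=C\cdot Y'=0$. Hence $\overline{Y'}$ is a balanced
  superset of $M$, and therefore $\overline M=Y'$.

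  Suppose that $M$ is not spanning. As $\pi$ is surjective, there is an element $e$ whose label is
  outside the span of the labels of $M$. Then $e\notin M$, and no cycle contained in $M\cup\{e\}$
  contains $e$. Thus $M\cup\{e\}$ is balanced, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:large}]
  Let $Z$ be the kernel of $\pi$. Then $\dim Z^\perp=r$, so $Z^\perp$ has $2^{n-r}$ cosets. Consider
  one of them, say $Y+Z^\perp$. By Lemma~\ref{lem:completion}, $\F$ contains a member $M$ of
  $\mathcal A(\mathcal C_Y)$. Since $\F$ contains no circuit, $M\in\mathcal M(\mathcal C_Y)$. By
  Lemma~\ref{lem:coset}, $M$ is spanning and $\overline M\in Y+Z^\perp$. The last property shows
  that different cosets give different sets $M$.
\end{proof}

\begin{example}
  Let $n=4$, $\pi(1)=\pi(2)=(1,0)$ and $\pi(3)=\pi(4)=(0,1)$. Omitting braces and commas, the
  circuits are $12$ and $34$. The sets $Y=\emptyset,1,3,13$ represent the four cosets, and the
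  corresponding maximal antichains are
  \[\{1234\},\qquad\{12,134,234\},\qquad\{34,123,124\},\qquad\{12,34,13,14,23,24\}.\]
  A fibre containing neither $12$ nor $34$ needs four different sets to meet them.
\end{example}

\section{The minimum size of a fibre}\label{sec:minimum}

Lemma~\ref{lem:large} is strong when $\rho(\F)$ is small. If $\rho(\F)$ is large, then $\F$ contains
a circuit of every labeling of small dimension, and this requires many small sets.

\begin{lemma}\label{lem:small}
  If $\F$ is a fibre and $r=\rho(\F)$, then $\abs{\F_{\leq r-1}}\geq 2^r-1$.
\end{lemma}

We postpone the proof for a moment and show how the conjecture follows.

\begin{proof}[Proof of Theorems~\ref{thm:split} and~\ref{thm:main}(i) (assuming
  Lemma~\ref{lem:small})]
  Let $r=\rho(\F)$. The first inequality in~\eqref{eq:split} is Lemma~\ref{lem:small}. By
  Observation~\ref{obs:rho}, there is a surjective $r$-labeling which avoids $\F$. Spanning sets
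  have at least $r$ elements, so Lemma~\ref{lem:large} gives the second inequality. Adding the two,
  we obtain $\abs\F\geq 2^r+2^{n-r}-1\geq f(n)$.
\end{proof}

The difficulty in Lemma~\ref{lem:small} is that a circuit of an $(r-1)$-labeling can have $r$
elements, while the $r$-sets of $\F$ have already been counted in Lemma~\ref{lem:large}. We get
around it by going down to dimension $r-2$, at the price of a single circuit in $\F$, and then
spending one dimension to destroy that circuit. The two steps use the following operations.

\begin{definition}
  For an $s$-labeling $\pi$ and a nonzero vector $v\in\GF^s$, let $\pi/v$ be the $(s-1)$-labeling
  obtained by composing $\pi$ with a linear map $\GF^s\to\GF^{s-1}$ whose kernel is $\{0,v\}$. For
  an $(s-1)$-labeling $\sigma$ and $e\in[n]$, let $\sigma^e$ be the $s$-labeling
  $X\mapsto(\sigma(X),\,X\cdot\{e\})$.
\end{definition}

\begin{observation}\label{obs:operations}
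  The cycles of $\pi/v$ are the sets $X$ with $\pi(X)\in\{0,v\}$. The circuits of $\sigma^e$ are the
  circuits of $\sigma$ which do not contain $e$, and every spanning set of $\sigma^e$ contains $e$.
\end{observation}

\begin{lemma}\label{lem:BB}
  Let $1\leq s\leq n$, and let $\mathcal P$ be a family of at most $2^{s+1}-2$ nonempty sets. Then
  there is an $s$-labeling $\pi$ with $\pi(X)\neq 0$ for all $X\in\mathcal P$.
\end{lemma}
\begin{proof}
  The identity is an $n$-labeling with this property. Suppose that $\pi$ is a $j$-labeling with this
  property, where $j>s$. Since $2^j-1>\abs{\mathcal P}$, some nonzero $v\in\GF^j$ is not the image
  of a member of $\mathcal P$. Then $\pi/v$ is a $(j-1)$-labeling with the same property, and we
  repeat until $j=s$.
\end{proof}

\begin{lemma}\label{lem:unique}
  Let $\F$ be a fibre, and suppose that $1\leq s\leq\rho(\F)$ and $\abs{\F_{\leq s}}\leq 2^{s+1}-2$.
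  Then there are at least $2^{s+1}-1-\abs{\F_{\leq s}}$ nonempty sets $X$ with the following
  property: for some $(s-1)$-labeling, $X$ is the only circuit that belongs to $\F$.
\end{lemma}
\begin{proof}
  Set $\mathcal P=\F_{\leq s}\setminus\{\emptyset\}$, so that
  $\abs{\mathcal P}=\abs{\F_{\leq s}}-1$, and take $\pi$ from Lemma~\ref{lem:BB}. Then $\mathcal P$
  is the disjoint union of the $2^s-1$ classes
  \[\mathcal P_v=\{X\in\mathcal P\,:\,\pi(X)=v\},\qquad v\in\GF^s\setminus\{0\}.\]
  A circuit of $\pi/v$ is nonempty and has at most $s$ elements. So if it belongs to $\F$, then it
  lies in $\mathcal P$, and hence in $\mathcal P_v$. Since $s-1<\rho(\F)$, at least one circuit of
  $\pi/v$ belongs to $\F$. Consequently, all classes are nonempty, and if $\mathcal P_v=\{X\}$, then
  $X$ has the required property. If $u$ is the number of classes of size one, then
  $\abs{\mathcal P}\geq u+2(2^s-1-u)$, that is,
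  \[u\geq 2^{s+1}-2-\abs{\mathcal P}=2^{s+1}-1-\abs{\F_{\leq s}}.\qedhere\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:small}]
  For $r=0$ there is nothing to prove, and for $r=1$ the claim follows from $\emptyset\in\F$. Let
  $r\geq 2$, and suppose that $\abs{\F_{\leq r-1}}\leq 2^r-2$. By Lemma~\ref{lem:unique} with
  $s=r-1$, there is an $(r-2)$-labeling $\sigma$ with exactly one circuit $X$ in $\F$. Choose
  $e\in X$. By Observation~\ref{obs:operations}, the $(r-1)$-labeling $\sigma^e$ avoids $\F$. This
  contradicts $r=\rho(\F)$.
\end{proof}

\section{Sizes of small minimal fibres}\label{sec:stability}

In this section we prove Theorem~\ref{thm:main}(ii) and Theorem~\ref{thm:gap}. Complementation
permutes the maximal antichains, so together with $\F$ the family
$\Fc=\{\overline X\,:\,X\in\F\}$ is a fibre. By $\Fc_{\leq k}$ and $\Fc_{\geq k}$ we mean
$(\Fc)_{\leq k}$ and $(\Fc)_{\geq k}$. We consider fibres $\F$ satisfying
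\begin{equation}\label{eq:setting}
  n\geq 2,\qquad m=\lfloor n/2\rfloor,\qquad\abs\F=f(n)+x,\qquad 0\leq x<2^{m-1},
\end{equation}
and we write $r=\rho(\F)$ and $r'=\rho(\Fc)$. For $j\notin\{m,n-m\}$ we have
$2^j+2^{n-j}-1\geq f(n)+2^{m-1}$. Hence Theorem~\ref{thm:split} implies $r,r'\in\{m,n-m\}$, and then
\begin{equation}\label{eq:upper}
  2^{n-r}\leq\abs{\F_{\geq r}}\leq 2^{n-r}+x,\qquad
  2^{n-r'}\leq\abs{\Fc_{\geq r'}}\leq 2^{n-r'}+x.
\end{equation}
For even $n$ it follows that $r+r'=n$. For odd $n$ there is the additional possibility $r=r'$. The
next two lemmas deal with these situations.

\begin{lemma}\label{lem:complementary}
  Assume~\eqref{eq:setting}. If $r+r'=n$, then $\F$ contains a middle cone.
\end{lemma}

\begin{lemma}\label{lem:odd}
  Assume~\eqref{eq:setting}. If $n$ is odd and $r=r'$, then $x\geq 1$. If in addition $n$ is
  sufficiently large, then $x\geq 2^{m-3}$.
\end{lemma}

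For the upper bounds on $g(n)$ we need the known fact that cones are minimal fibres (cf.~\cite{LR}).

\begin{lemma}\label{lem:cone}
  If $\emptyset\neq T\neq[n]$, then $\cone(T)$ is a minimal fibre.
\end{lemma}
\begin{proof}
  For every $S\in\cone(T)$ we need a maximal antichain which meets $\cone(T)$ only in $S$. By
  complementation we can assume $S\subseteq T$. Fix $a\in\overline T$, and consider the antichain
  \[\{S\}\cup\left\{(T\setminus\{e\})\cup\{a\}\,:\,e\in S\right\}.\]
  Its only member in $\cone(T)$ is $S$. Every other member of $\cone(T)$ properly contains $S$ or is
  a subset of $T\setminus\{e\}$ for some $e\in S$, so it cannot be added. Any extension to a maximal
  antichain is therefore as required.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main}(ii) and~\ref{thm:gap} (assuming
  Lemmas~\ref{lem:complementary} and~\ref{lem:odd})]
  The only fibre of $B_1$ is $B_1$ itself, and this is a middle cone. For $n\geq 2$, the two lemmas
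  show that a fibre of size $f(n)+x$ contains a middle cone in each of the following cases:
  \begin{itemize}
  \item $x=0$,
  \item $n$ is even and $x<2^{m-1}$,
  \item $n$ is odd and sufficiently large, and $x<2^{m-3}$.
  \end{itemize}
  The first case gives Theorem~\ref{thm:main}(ii). A minimal fibre which contains a middle cone is
  equal to it, so the other two cases give the lower bounds on $g(n)$. For the upper bounds we apply
  Lemma~\ref{lem:cone} with $\abs T=m-1\geq 1$. This cone has $f(n)+2^{m-1}$ members if $n=2m$, and
  $f(n)+3\cdot 2^{m-1}$ members if $n=2m+1$.
\end{proof}

\subsection{Critical elements}
From now on we assume~\eqref{eq:setting}. In particular, $r,r'\geq m\geq 1$. The following notion
identifies the set $T$ of the cone that we are looking for.

\begin{definition}
  An element $e\in[n]$ is \emph{critical} for $\F$ if there is a $(\rho(\F)-1)$-labeling such that
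  every circuit which belongs to $\F$ contains $e$. We let $K$ and $K'$ be the sets of critical
  elements for $\F$ and for $\Fc$, respectively.
\end{definition}

\begin{lemma}\label{lem:critical}
  The following statements hold, and so do their analogues for $\Fc$, $r'$ and $K'$.
  \begin{enumerate}[(i)]
  \item Every $e\in K$ is contained in at least $2^{r-1}$ members of $\F_{\leq r}$.
  \item Every $e\in K$ is missing from at most $x$ members of $\F_{\geq r}$.
  \item $2^{\abs K}\geq 2^{r+1}-\abs{\F_{\leq r}}$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  For (i) and (ii), let $\sigma$ be an $(r-1)$-labeling which shows that $e$ is critical.

  \emph{(i)} For $v\in\GF^{r-1}$, change the label of $e$ to $v$. The new labeling has a circuit
  $X_v\in\F$, and $\abs{X_v}\leq r$. The circuits not containing $e$ are the same as for $\sigma$,
  hence $e\in X_v$. It follows that $\sigma(X_v\setminus\{e\})=v$, so the $2^{r-1}$ sets $X_v$ are
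  distinct.

  \emph{(ii)} By Observations~\ref{obs:operations} and~\ref{obs:rho}, the $r$-labeling $\sigma^e$
  avoids $\F$ and is surjective. By Lemma~\ref{lem:large}, at least $2^{n-r}$ members of
  $\F_{\geq r}$ are spanning, and all of these contain $e$. The claim follows from~\eqref{eq:upper}.

  \emph{(iii)} This is trivial if $\abs{\F_{\leq r}}\geq 2^{r+1}-1$. Otherwise,
  Lemma~\ref{lem:unique} with $s=r$ yields at least $2^{r+1}-1-\abs{\F_{\leq r}}$ nonempty sets all
  of whose elements are critical, and $K$ has only $2^{\abs K}-1$ nonempty subsets.
\end{proof}

We will also use that elements which lie in few members of a family can be relabeled greedily.

\begin{lemma}\label{lem:relabel}
  Let $\mathcal H\subseteq B_n$ and $L\subseteq[n]$, and suppose that every $e\in L$ is contained in
  at most $x$ members of $\mathcal H_{\leq s+1}$. Start with an $s$-labeling for which no circuit
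  disjoint from $L$ belongs to $\mathcal H$, and assign new labels to the elements of $L$ in
  increasing order. Then in each step one can declare at most $x$ vectors \emph{forbidden},
  depending on the earlier choices, so that the final labeling avoids $\mathcal H$ whenever no
  forbidden vector is chosen.
\end{lemma}
\begin{proof}
  When $e\in L$ is to be relabeled, consider the sets $X\in\mathcal H_{\leq s+1}$ in which $e$ is
  the largest element of $X\cap L$. For each of them the labels on $X\setminus\{e\}$ are already
  final, and we forbid their sum. In the end, no member of $\mathcal H_{\leq s+1}$ which meets $L$
  is a cycle. Circuits have at most $s+1$ elements, and the circuits disjoint from $L$ have not
  changed.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:complementary}}
Suppose that $r+r'=n$. Then complementation maps $\F_{\leq r}$ onto $\Fc_{\geq r'}$, and
$\F_{\geq r}$ onto $\Fc_{\leq r'}$. By~\eqref{eq:upper} we have $\abs{\F_{\leq r}}\leq 2^r+x$, so
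Lemma~\ref{lem:critical}(iii) gives
\[2^{\abs K}\geq 2^r-x>2^{r-1}.\]
Hence $\abs K\geq r$, and by symmetry $\abs{K'}\geq r'$. By Lemma~\ref{lem:critical}(i) for $\Fc$,
every element of $K'$ is missing from at least $2^{r'-1}>x$ members of $\F_{\geq r}$. By
Lemma~\ref{lem:critical}(ii), such an element is not in $K$. It follows that
\[\abs K=r\qquad\text{and}\qquad K'=\overline K.\]

We claim that $2^K\subseteq\F$. Suppose that $S\subseteq K$ and $S\notin\F$. Then $S\neq\emptyset$,
so there is a linear map $2^K\to\GF^{r-1}$ with kernel $\{\emptyset,S\}$. We extend it arbitrarily
to an $(r-1)$-labeling. Its only circuit inside $K$ is $S$. By Lemma~\ref{lem:critical}(ii) for
$\Fc$, every element of $\overline K$ is contained in at most $x$ members of $\F_{\leq r}$. As
$x<2^{r-1}$, Lemma~\ref{lem:relabel} with $\mathcal H=\F$, $L=\overline K$ and $s=r-1$ produces an
$(r-1)$-labeling which avoids $\F$. This contradiction proves the claim.

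By symmetry, $2^{\overline K}\subseteq\Fc$, that is, all supersets of $K$ belong to $\F$. Thus
$\cone(K)\subseteq\F$, and this is a middle cone because $\abs K=r\in\{m,n-m\}$.\qed

\subsection{Proof of Lemma~\ref{lem:odd}}
Now $n=2m+1$ and $\abs\F=3\cdot 2^m-1+x$. Note that $\abs\F=\abs{\F_{\leq m}}+\abs{\Fc_{\leq m}}$.
If $r=r'=m+1$, then Lemma~\ref{lem:small} gives $\abs\F\geq 2(2^{m+1}-1)$. This means
$x\geq 2^m-1\geq 2^{m-1}$, contrary to~\eqref{eq:setting}. So $r=r'=m$. Interchanging $\F$ and $\Fc$
if necessary, we can assume $\abs{\F_{\leq m}}\leq\abs\F/2$, and Lemma~\ref{lem:critical}(iii)
yields
\begin{equation}\label{eq:K}
  2^{\abs K}\geq 2^{m+1}-\frac{3\cdot 2^m-1+x}{2}=\frac{2^m+1-x}{2}.
\end{equation}

Suppose first that $x=0$. Then $\abs K\geq m$ by~\eqref{eq:K}. By~\eqref{eq:upper} and
Lemma~\ref{lem:critical}(ii), the family $\F_{\geq m}$ consists of $2^{m+1}$ supersets of $K$. Hence
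$\abs K=m$, and all supersets of $K$ belong to $\F$. But then $2^{\overline K}\subseteq\Fc$, and
Observation~\ref{obs:rho} gives $r'\geq m+1$, a contradiction. This proves the first statement.

For the second statement, suppose that $x<2^{m-3}$. By~\eqref{eq:K}, $2^{\abs K}>2^{m-2}$, so we can
choose $L\subseteq K$ with $\abs L=m-1$. By~\eqref{eq:upper}, both $\abs{\Fc_{\geq m}}$ and
$\abs{\Fc_{\leq m+1}}=\abs{\F_{\geq m}}$ are at least $2^{m+1}$. Consequently, the number of members
of $\Fc$ with $m$ or $m+1$ elements is at least
\[2^{m+2}-\abs\F=2^m+1-x>\tfrac78\cdot 2^m.\]
Let $\mathcal G$ consist of those among them which have at least two elements in $L$. Each of the
others has at most one element in $L$, and so misses at most three of the $m+2$ elements of
$\overline L$. Therefore
\[\abs{\mathcal G}\geq\tfrac78\cdot 2^m-O(m^4).\]

By Lemma~\ref{lem:critical}(ii), every element of $L$ is contained in at most $x$ members of
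$\Fc_{\leq m+1}$. Take an $m$-labeling which avoids $\Fc$, and relabel $L$ as in
Lemma~\ref{lem:relabel} with $\mathcal H=\Fc$ and $s=m$, choosing each new label uniformly at random
among the vectors that are not forbidden. Every outcome avoids $\Fc$, and it is surjective because
$r'=m$. By Lemma~\ref{lem:large} and~\eqref{eq:upper}, in every outcome at most $x$ members of
$\Fc_{\geq m}$ are not spanning.

On the other hand, let $G\in\mathcal G$, and let $e<e'$ be the two largest elements of $G\cap L$.
When $e$ is about to be relabeled, the at most $m-1$ labels on $G\setminus\{e,e'\}$ are final, and we
can fix a subspace $H\subseteq\GF^m$ of dimension $m-1$ which contains them. Conditional on any
earlier choices, each of $e$ and $e'$ receives a label in $H$ with probability at least
\[\frac{2^{m-1}-x}{2^m-x}\geq\frac37.\]
So $G$ fails to be spanning with probability at least $9/49$. The expected number of members of
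$\mathcal G\subseteq\Fc_{\geq m}$ that are not spanning is therefore at least
\[\frac{9}{49}\abs{\mathcal G}\geq\frac{9}{56}\cdot 2^m-O(m^4).\]
For large $m$ this exceeds $\frac{7}{56}\cdot 2^m=2^{m-3}>x$, a contradiction.\qed

\section{Open problems}\label{sec:open}

Theorem~\ref{thm:gap} leaves the exact value of $g(n)$ open for odd $n$.

\begin{problem}
  Is $g(2m+1)=9\cdot 2^{m-1}-1$ for all sufficiently large $m$? More generally, what is the minimum
  size of a fibre of $B_n$ that contains no cone?
\end{problem}

For maximal antichains the whole spectrum of sizes is known~\cite{GKLRS}. We have only described the
beginning of the corresponding spectrum for fibres.

\begin{problem}
  Determine the set of sizes of minimal fibres of $B_n$.
\end{problem}

The proof of Lemma~\ref{lem:large} uses that a vector over $\GF$ is determined by its support, so
that different cosets contribute different sets. We do not know a substitute for this in the other
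distributive lattices considered in~\cite{DS}.

\begin{problem}
  Is the minimum size of a fibre in a finite product of finite chains always attained by the set of
  elements comparable with some fixed element?
\end{problem}

\end{document}
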